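\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\MK}{\mathcal{M}_K}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\Nt}{\widetilde{N}}
\newcommand{\kt}{\widetilde{\kappa}}
\newcommand{\step}[1]{\smallskip\noindent\textsc{#1}}

\begin{document}

\title{Global measure solutions for the one-dimensional Chaplygin gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density of a Chaplygin gas can concentrate into Dirac masses in finite time. We show that in one space dimension the Cauchy problem is nevertheless globally well posed. Let the initial density be any Radon measure bounded away from vacuum, and let the initial velocity be bounded. Then there is exactly one global measure solution satisfying a one-sided condition of Oleinik type, and it depends continuously on the data. No smallness, monotonicity or bounded variation is assumed. These solutions include the overcompressive delta shocks, and continue them when overcompressivity is lost and the concentrated mass returns to the gas. The proofs use pseudo-inverse functions, a scheme based on convex envelopes, and a new $L^1$ functional.
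\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Cauchy problem for the Euler equations of a Chaplygin gas,
\begin{equation}\label{eq:main}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+\Big(\rho u^2-\frac1\rho\Big)_x=0,\qquad x\in\R,\quad t>0,
\end{equation}
with large initial data $(\rho_0,u_0)$, in the regime in which the density becomes a measure.

The pressure law $-1/\rho$ goes back to Chaplygin's work on jets \cite{Cha}. It also arises in the theory of strings and membranes \cite{JNPP} and in cosmology \cite{KMP}. For finite densities \eqref{eq:main} is strictly hyperbolic, and both characteristic fields are linearly degenerate. Since the pressure is bounded from above, it cannot stop a strong compression, and a positive amount of mass may collapse to a point.

Before concentration the theory is well understood. In mass coordinates \eqref{eq:main} is the linear wave equation, and the change of coordinates is valid for weak solutions \cite{Wag}. Global solutions with locally integrable density are studied in \cite{CQW}, for data which do not concentrate. Brenier \cite{Br05} solved the Riemann problem for arbitrary states by means of \emph{delta shocks}, that is, Dirac masses carried by curves. The usual admissibility criterion for a delta shock is overcompressivity: all characteristics must enter it. Riemann data containing a Dirac mass were treated in \cite{WZ}. Kong, Wei and Zhang \cite{KWZ} described the singularity formed by a class of smooth data, and a delta shock issuing from it was studied for short times in \cite{KW}. We refer to \cite{NR} for a criterion based on energy dissipation, to \cite{AKNXT} for recent work on Riemann problems for related systems, and to \cite{BKM} for non-uniqueness in two dimensions.

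To our knowledge, existence and uniqueness for general data beyond concentration have remained open. The obstruction appears already for data with two jumps, where Nedeljkov \cite{Ned} found interactions that the known elementary waves and delta shocks do not resolve. A delta shock may cease to be overcompressive, and one must then decide what becomes of its mass.

The situation is quite different for the pressureless gas, whose Cauchy problem is solved by sticky particles \cite{ERS,BG,BJ,HW,NS}; see \cite{CHT,DMN} for recent extensions. There a Dirac mass never loses matter, and the solution is given by a single convex envelope. For \eqref{eq:main} a Dirac mass can evaporate, and the waves it emits can collide and concentrate again. For a related system of vibrating strings, Brenier \cite{Br04} obtained a global continuation by a sorting scheme and maximal monotone operators. In our setting that device leads to the inclusion $X_t+\partial I(X)\ni W_m$, $W_t=X_m$, where $I$ is the indicator function of the cone of non-decreasing maps. After concentration $W_m$ is no longer the velocity of the gas, so this evolution involves an unknown which is not determined by $(\rho,u)$.

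Our first step is to pass to the pseudo-inverse $X(m,t)$ of the distribution function of $\rho$, in which Dirac masses become intervals of constancy. This variable is standard for sticky particles \cite{BG,NS}, and it was used in \cite{CDT} to state an entropy condition for measure solutions of a scalar drift equation with condensation. If $U(m,t)$ is the cumulative momentum, then \eqref{eq:main} takes the form
\begin{equation}\label{eq:lag}
X_t=U_m,\qquad U_t=X_m-P,\qquad X_m\ge0,
\end{equation}
where $P$ is a pressure acting inside the concentrated mass. Our entropy condition says that $P\ge0$, and that a sound wave on which $P$ has acted is compressive from then on.

The main result is Theorem \ref{thm:main}. Under this condition the Cauchy problem has \emph{exactly one global measure solution}, for all data with bounded characteristic speeds, and the solution is stable with an explicit modulus of continuity. Existence follows from the leapfrog scheme for the wave equation, with a convex envelope taken at each step. Uniqueness is the harder part. The set where $P$ acts depends on the solution, and $U$ jumps in time when Dirac masses collide, so that the natural norms of the wave equation are not suitable. We compare two solutions through the quantity
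\begin{equation}\label{eq:functional}
|X-\Xt|+\one_{\{X_m>0\}}\big(\Ut-U-|X-\Xt|\big)_++\one_{\{\Xt_m>0\}}\big(U-\Ut-|X-\Xt|\big)_+ .
\end{equation}
Where neither solution is concentrated this equals $\max(|X-\Xt|,|U-\Ut|)$, a conserved density for the wave equation. Where both are concentrated it is the density of the $1$-Wasserstein distance. The entropy condition forces each indicator function to decrease along characteristics wherever the factor multiplying it is positive.

Section \ref{sec:classical} recalls delta shocks and works out an explicit solution which concentrates and then evaporates. In Section \ref{sec:measure} we introduce the pseudo-inverse and the entropy condition, and we check that overcompressive delta shocks satisfy it. Section \ref{sec:existence} contains the main theorem. In Section \ref{sec:qualitative} we derive the convex entropy inequalities, a criterion for concentration, and the large time behaviour of periodic solutions.

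\section{Classical solutions and delta shocks}\label{sec:classical}

We write $\Leb$ for the Lebesgue measure on $\R$ and $X_\#$ for the push-forward by a map $X$. Vague convergence of measures means convergence against compactly supported continuous functions.

For a smooth solution set $\tau=1/\rho$. The characteristic speeds
\begin{equation}\label{eq:ab}
a=u-\tau,\qquad b=u+\tau
\end{equation}
are Riemann invariants: $a_t+ba_x=0$ and $b_t+ab_x=0$. The position $X(m,t)$ of the particle with mass label $m$ satisfies $X_m=\tau$, $X_t=u$ and $X_{tt}=X_{mm}$. Hence
\[
2X_m(m,t)=b_0(X_0(m+t))-a_0(X_0(m-t)),
\]
and the density blows up when a value of $a$ coming from the left meets an equal value of $b$ coming from the right.

For $K>0$, let $\MK$ be the set of pairs $(\rho,u)$, with $\rho$ a nonnegative Radon measure on $\R$ and $u\in L^\infty(\rho)$, such that
\begin{equation}\label{eq:MK}
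|u|\rho+\Leb\le K\rho .
\end{equation}
We set $\tau=d\Leb/d\rho$ and define $a,b$ by \eqref{eq:ab}. Then \eqref{eq:MK} says that $|a|,|b|\le K$. Every density bounded away from vacuum, with any bounded velocity, belongs to some $\MK$. As in \cite{Br05}, only the absolutely continuous part $\rho^{ac}$ contributes to the pressure, which is therefore the measure $-\Leb/\rho^{ac}=-\tau^2\rho$.

\begin{defin}[Measure solutions]
A \emph{measure solution} of \eqref{eq:main} on $[0,T)$ is a curve $(\rho(t),u(t))$ in some $\MK$ such that $\rho$ and $\rho u$ are vaguely continuous in $t$ and, in the sense of distributions,
\[
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+\big(\rho(u^2-\tau^2)\big)_x=0 .
\]
\end{defin}

A delta shock is a term $w(t)\delta_{\gamma(t)}$ in $\rho(t)$. If the subscripts $L$ and $R$ denote the states on its two sides, it is \emph{overcompressive} when
\begin{equation}\label{eq:over}
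a_L\ge\gamma'\ge b_R .
\end{equation}

\begin{example}[Concentration and evaporation]\label{ex}
Take $(\rho_0,u_0)=(1,-2\sign x)$ for $|x|<1$, and $(\rho_0,u_0)=(1/3,0)$ elsewhere. In the formulas below the gas is in the state $(1/3,0)$ outside the region indicated. The Rankine--Hugoniot conditions show that a solution for $t<1/3$ is
\[
\rho=4t\,\delta_0+\Leb,\qquad u=-2\sign x\qquad\text{on } |x|<1-3t .
\]
Its delta shock is overcompressive. At $t=1/3$ we reach $\rho=\frac43\delta_0+\frac13\Leb$, $u=0$. This state is a stationary measure solution, so one continuation is to keep it for ever. Another one is
\begin{align*}
&\rho=2(1-t)\delta_0+\tfrac23\Leb, && u=\tfrac32\sign x && \text{on } |x|<3t-1, && \tfrac13<t<1,\\
&\rho=\tfrac23\Leb, && u=\tfrac32\sign x && \text{on } 3t-3<|x|<3t-1, && t\ge1,
\end{align*}
in which the Dirac mass disappears at $t=1$.
\end{example}

\begin{remark}[The usual criteria do not suffice]\label{rem:criteria}
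Neither continuation satisfies \eqref{eq:over}, and both conserve energy after $t=1/3$. There is nevertheless a reason to prefer the second. If we mollify the density at $t=1/3$ and keep $u=0$, then $a<0<b$. The resulting solutions are smooth for all times, and they converge to the evaporating one. A theory which is stable under approximation must therefore allow Dirac masses to lose matter.
\end{remark}

\section{Measure solutions in mass coordinates}\label{sec:measure}

We begin with three facts about a Lipschitz function $X(m,t)$ such that each $X(\cdot,t)$ is non-decreasing and onto $\R$. Put $\rho(t)=X(\cdot,t)_\#\Leb$ and $M(x,t)=\max\{m:X(m,t)\le x\}$. The level sets of $X(\cdot,t)$ of positive length will be called \emph{flat intervals}. They correspond to the atoms of $\rho(t)$.
\begin{itemize}
\item[(F1)] $X_m=\tau\circ X$ with $\tau=d\Leb/d\rho$. Indeed $X_\#(X_m\Leb)=\Leb$, and $X_m$ vanishes on flat intervals.
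\item[(F2)] For a.e.\ $t$ we have $X_t=v\circ X$ for some function $v(x,t)$. Indeed, for $m\in\R$ and $q\in\mathbb Q$, the derivatives of $X(m,\cdot)$ and $X(q,\cdot)$ agree a.e.\ on the set where these functions coincide. By Fubini's theorem, for a.e.\ $t$ the function $X_t(\cdot,t)$ is a.e.\ constant on each flat interval.
\item[(F3)] $M_x=\rho$ and $M_t=-\rho v$. For the second identity, integrate
$M(x,t)-M(x,s)=\int(\one_{\{X(m,t)\le x\}}-\one_{\{X(m,s)\le x\}})\,dm$
against a test function of $x$ and differentiate in $t$.
\end{itemize}

Now let $(\rho,u)$ be a measure solution in $\MK$. The two conservation laws provide potentials $M$ and $Q$ with
\begin{equation}\label{eq:potentials}
M_x=\rho,\quad M_t=-\rho u,\qquad Q_x=\rho u,\quad Q_t=-\rho(u^2-\tau^2).
\end{equation}
We take them right-continuous in $x$ and continuous in $t$ with values in $L^1_{loc}$. They are unique up to additive constants, whose choice does not affect the conditions below. Define $X$ and $U$ by
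\[
X(m,t)=\inf\{x:M(x,t)>m\},\qquad U_m=u\circ X,\qquad U(M(x,t),t)=Q(x,t).
\]
Thus $U$ is locally bounded, $K$-Lipschitz in $m$, and affine on each flat interval. We also set
\[
A=U-X,\qquad B=U+X,\qquad P=X_m-U_t ,
\]
the last as a distribution. The subscript $0$ denotes values at $t=0$.

\begin{lemma}\label{lem:lag}
Every measure solution has the following properties.
\begin{itemize}
\item[(i)] $X$ is Lipschitz, $X_t=U_m$, and $|X_t|+X_m\le K$. Moreover $A_m=a\circ X$, $B_m=b\circ X$, and
\begin{equation}\label{eq:AB}
(\partial_t+\partial_m)A=(\partial_t-\partial_m)B=-P .
\end{equation}
\item[(ii)] If $X_m\ge c>0$ a.e.\ in an open set, then $U$ is locally Lipschitz and $P=0$ in that set.
\item[(iii)] Suppose that $U(\cdot,t)\to U^+$ as $t\downarrow t_0$ outside a null set of times. Then $U^+$ is convex on each flat interval of $X(\cdot,t_0)$, and $U^+=U(\cdot,t_0)$ outside the interiors of these intervals. The same holds for a limit $U^-$ as $t\uparrow t_0$, with ``concave'' in place of ``convex''.
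\end{itemize}
\end{lemma}

\begin{proof}
(i) From $M_x\ge\Leb/K$ and $|M_t|\le KM_x$ we see that $X$ is $K$-Lipschitz in each variable. The rest follows from (F1)--(F3) and \eqref{eq:potentials}.

(ii) Locally $(m,t)\mapsto(X,t)$ is bi-Lipschitz onto an open set in which $\rho$ is bounded and $Q$ is Lipschitz. There $U=Q(X,t)$, and so $U_t=Q_t+uQ_x=\rho\tau^2=X_m$.

(iii) Along a sequence of times tending to $t_0$, both $M(x,t)$ and $Q(x,t)$ converge to their values at $t_0$ for a.e.\ $x$. Hence $U^\pm=U(\cdot,t_0)$ at $M(x,t_0)$ for a.e.\ $x$. By continuity this extends to all points $M(x\pm,t_0)$, which are exactly the points not interior to a flat interval. Next,
\[
\partial_m\int_{t_0}^{t_0+r}U(m,t)\,dt=X(m,t_0+r)-X(m,t_0).
\]
On a flat interval of $X(\cdot,t_0)$ the right-hand side is non-decreasing in $m$. Divide by $r$ and let $r\to0^\pm$.
\end{proof}

The entropy condition is expressed through an order relation between continuous functions on $\R$. We write
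\[
f\preceq g\quad\Longleftrightarrow\quad f\le g,\ \text{ and $f$ is concave on every interval on which } f<g .
\]

\begin{lemma}\label{lem:order}
If $f\preceq g$ and $g$ is concave on an interval, then so is $f$. The relation $\preceq$ is transitive, and it is preserved under locally uniform limits.
\end{lemma}

\begin{proof}
Suppose that $f$ is not concave on the interval. Then $f$ has a chord $\ell$, over some subinterval, such that $f-\ell$ has a negative minimum there. Let $m_0$ be the leftmost minimum point. Since $g$ is concave and $g\ge f$, we have $g(m_0)\ge\ell(m_0)>f(m_0)$. So $f-\ell$ is concave near $m_0$, hence constant near $m_0$, a contradiction.

Let $f\preceq g\preceq k$. At a point where $f<k$ we have $f<g$ or $g<k$. In both cases $f$ is concave near that point, in the second by the first assertion. Finally, a strict inequality between two limits on a compact interval holds eventually for the approximating functions, and concavity passes to the limit.
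\end{proof}

\begin{defin}[Entropy solutions]\label{def:entropy}
A measure solution is an \emph{entropy solution} if, for all $0\le s\le t$,
\begin{equation}\label{eq:entropy}
A(\cdot+t,t)\preceq A(\cdot+s,s),\qquad B(\cdot-t,t)\preceq B(\cdot-s,s).
\end{equation}
\end{defin}

By \eqref{eq:AB}, the inequalities contained in \eqref{eq:entropy} say that $P$ is a nonnegative measure: a Dirac mass cannot sustain tension. The functions
\begin{equation}\label{eq:DE}
D(m,t)=A_0(m-t)-A(m,t),\qquad E(m,t)=B_0(m+t)-B(m,t)
\end{equation}
are the impulses of $P$ along the two backward characteristics. The concavity requirement is a one-sided condition of Oleinik type: $a\circ X$ is non-increasing where $D>0$, and $b\circ X$ is non-increasing where $E>0$. Waves on which $P$ has not acted are unrestricted, as they must be for linearly degenerate fields.

\begin{lemma}\label{lem:times}
Suppose that a measure solution satisfies \eqref{eq:entropy} for all $s\le t$ in a set of full measure containing $0$. Then it is an entropy solution, and $U$ is right-continuous in $t$.
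\end{lemma}

\begin{proof}
Fix $t_0$. By monotonicity the limits $U^\pm$ of Lemma \ref{lem:lag}(iii) exist; if $t_0=0$ we put $U^-=U_0$. By Lemma \ref{lem:order}, $U^+-X(\cdot,t_0)\preceq U^--X(\cdot,t_0)$. On a flat interval $U^+$ is convex, $U(\cdot,t_0)$ is affine and $U^-$ is concave, with the same end values. If $U^+$ were not affine there, we would have $U^+<U^-$ in the whole interior, so $U^+$ would be concave as well. This is a contradiction. Hence $U^+=U(\cdot,t_0)$, and \eqref{eq:entropy} extends to all times by taking limits from the right.
\end{proof}

We now verify that Definition \ref{def:entropy} contains the classical notion. The last assumption in the next statement says that Dirac masses do not split at interaction times.

\begin{prop}[Overcompressive delta shocks]\label{prop:delta}
Let $(\rho,u)$ be a measure solution on $[0,T)$, and let $0=t_0<t_1<\dots<t_n=T$. Assume that in each strip $t_j<t<t_{j+1}$
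\[
\rho=\rho^{ac}\Leb+\sum_i w_i(t)\delta_{\gamma_i(t)},\qquad w_i>0,
\]
with $\rho^{ac}$ locally bounded and finitely many (possibly no) disjoint $C^1$ curves $\gamma_i$. Assume that $(\rho^{ac},u)$ has limits from both sides at each point of these curves, and that \eqref{eq:over} holds. Finally, assume that for $j<n$ each atom of $\rho(t_j)$ is the limit of one of the measures $w_i(t)\delta_{\gamma_i(t)}$ as $t\downarrow t_j$. Then $(\rho,u)$ is an entropy solution.
\end{prop}

\begin{proof}
Work first in one strip. A curve $\gamma$ corresponds to a flat interval $[m_L(t),m_R(t)]$. Let $q_L,q_R$ be the traces of $Q$ on $\gamma$. By \eqref{eq:potentials}, on either side,
\[
m_{L,R}'=\rho_{L,R}(\gamma'-u_{L,R}),\qquad q_{L,R}'=u_{L,R}\,m_{L,R}'+1/\rho_{L,R}.
\]
So \eqref{eq:over} means $m_L'\le-1$ and $m_R'\ge1$. On the flat interval $U$ is the affine interpolation of $q_L$ and $q_R$, with slope $\gamma'$. Hence $U$ is locally Lipschitz in the strip. On the flat interval $P=-U_t$ is affine in $m$, with end values
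\[
\gamma'm_{L,R}'-q_{L,R}'=\big((m_{L,R}')^2-1\big)/\rho_{L,R}\ge0 .
\]
Elsewhere $P=0$ by Lemma \ref{lem:lag}(ii). Thus $A$ and $B$ are non-increasing along their characteristics, and they change only on characteristics which meet a region $m_L\le m\le m_R$. Such a characteristic cannot leave that region, and there $A$ and $B$ are affine in $m$. The finitely many flat intervals are disjoint and closed, so \eqref{eq:entropy} holds within the strip.

By monotonicity, the limits $U^\pm$ at $t_j$ exist. By the last assumption $U^+$ is affine on each flat interval, so $U^+=U(\cdot,t_j)$ by Lemma \ref{lem:lag}(iii). For $j\ge1$ the same lemma gives $U(\cdot,t_j)\le U^-$, with strict inequality only inside flat intervals, where $A(\cdot,t_j)$ and $B(\cdot,t_j)$ are affine. We conclude by Lemma \ref{lem:order}.
\end{proof}

\begin{example}[Example \ref{ex} in mass coordinates]
Normalize $M(0,0)=0$. Then $A_0'=1$ on $(-1,0)$ and $A_0'=-3$ elsewhere. For $t<1/3$ we have $P=3$ on $|m|<2t$ and $P=0$ outside. At $t=1/3$ the function $A(\cdot+t,t)$ is obtained from $A_0$ by cutting off the peak over $[-1,1/3]$ with a horizontal chord, and $B$ is its mirror image. The evaporating continuation has $P=0$ for $t>1/3$, so it is an entropy solution. The stationary one has $P=-3$ on $|m|<2/3$ and is excluded.
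\end{example}

\section{Existence, uniqueness and stability of entropy solutions}\label{sec:existence}

We shall use a mollifier which looks into the future. Fix a smooth $\chi\ge0$ with integral one and compact support in $\{|m|<t<1\}$, and set
\[
[f]_r(z)=\int f(z+rz')\chi(z')\,dz',\qquad z=(m,t).
\]
This is an average of $f$ over a compact part of the cone
\[
C_r(z)=\{(m',t'):|m'-m|<t'-t<r\}.
\]
The same notation is used when $f$ is a measure.

\begin{thm}[Global well-posedness]\label{thm:main}
For every $(\rho_0,u_0)\in\MK$ there is an entropy solution of \eqref{eq:main} on $[0,\infty)$ with this initial datum and with values in $\MK$. Any entropy solution on an interval $[0,T)$ with the same datum coincides with it.

Moreover, let $(X,U)$ and $(\Xt,\Ut)$ correspond to two entropy solutions with values in $\MK$. Let $R>0$ and $0<\delta<1$, and assume that
\[
|X_0-\Xt_0|+|U_0-\Ut_0|\le\delta\qquad\text{on } J=\{m:|X_0(m)|\le R\}.
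\]
Then, for all $t$,
\begin{equation}\label{eq:stab}
\int_{\{|X(m,t)|<R-Kt-2\sqrt\delta\}}|X(m,t)-\Xt(m,t)|\,dm\le|J|\Big(7\sqrt\delta+\frac{12Kt}{|\log\delta|}\Big).
\end{equation}
\end{thm}

\begin{proof}
Steps 1--4 prove existence. Steps 5--8 prove \eqref{eq:stab} for arbitrary entropy solutions.

\step{Step 1: the scheme.}
Fix $0<h\le1$. The nodes at level $n$ are the points $(m,nh)$ with $m\in h(n+2\mathbb Z)$. Functions on one level are extended to $\R$ by linear interpolation, and we put $\Delta f(m)=f(m+2h)-2f(m)+f(m-2h)$.

Let $\Psi$ solve the linear wave equation with $\Psi_m=X_0$ and $\Psi_t=U_0$ at $t=0$. Let $\Psi^{-1}$ and $\Psi^0$ be its values on the levels $-1$ and $0$. For $n\ge1$ we define $\Psi^n$ as the convex envelope of
\[
\widehat\Psi^n(m)=\Psi^{n-1}(m+h)+\Psi^{n-1}(m-h)-\Psi^{n-2}(m),
\]
and we put $p^n=(\widehat\Psi^n-\Psi^n)/h$. For $n\ge0$ let $\Gamma^n=\Delta\Psi^n$ and
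\[
A^n(m)=\frac{\Psi^n(m)-\Psi^{n-1}(m+h)}h,\qquad B^n(m)=\frac{\Psi^n(m)-\Psi^{n-1}(m-h)}h .
\]
At the nodes, $A^0(m)$ is the mean of $A_0$ over $[m,m+2h]$, and $B^0(m)$ is the mean of $B_0$ over $[m-2h,m]$. At the nodes of level $n\ge1$ we have
\begin{gather}
p^n\ge0,\qquad\Gamma^n\ge0,\qquad p^n\,\Gamma^n=0,\label{eq:d1}\\
A^n(m)=A^{n-1}(m-h)-p^n(m),\qquad B^n(m)=B^{n-1}(m+h)-p^n(m),\label{eq:d2}\\
h\Delta A^n(m)=\Gamma^n(m)-\Gamma^{n-1}(m+h),\qquad h\Delta B^n(m)=\Gamma^n(m)-\Gamma^{n-1}(m-h).\label{eq:d3}
\end{gather}

We check by induction that $\Psi^n$ is well defined, convex and superlinear, and that the slopes of $A^n$ lie between the essential infimum and supremum of $a_0$. This holds for $n=0$. If it holds for $n-1$, then $\widehat\Psi^n=\Psi^{n-1}(\cdot+h)+hA^{n-1}(\cdot-h)$ is superlinear, and so is its convex envelope. In particular $\Gamma^n>0$, and hence $p^n=0$, at nodes arbitrarily far to the left and to the right. At a node where $p^n>0$, \eqref{eq:d1} and \eqref{eq:d3} give $\Delta A^n\le0$ and $\Delta B^n\le0$. Therefore
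\begin{equation}\label{eq:d4}
A^n\preceq A^{n-1}(\cdot-h),\qquad B^n\preceq B^{n-1}(\cdot+h).
\end{equation}
Each component of $\{p^n>0\}$ is a bounded interval. On it $A^n$ is concave, lies below $A^{n-1}(\cdot-h)$, and agrees with it at the endpoints. So the slopes of $A^n$ lie between the extreme slopes of $A^{n-1}$, which completes the induction. The same bound holds for $B^n$, with $b_0$ in place of $a_0$. In particular $A^n$ and $B^n$ are $K$-Lipschitz.

\step{Step 2: persistence of flat intervals.}
Set $D^n=A^0(\cdot-nh)-A^n$ and $E^n=B^0(\cdot+nh)-B^n$. These functions are $2K$-Lipschitz. They are the sums of $p$ along the two backward characteristics, the current node included. By \eqref{eq:d4} and transitivity, $\Delta A^n\le0$ where $D^n>0$, and $\Delta B^n\le0$ where $E^n>0$. We claim that
\begin{equation}\label{eq:cone}
\begin{gathered}
\text{if } p^n(m)>0\text{ and }\min(D^n(m),E^n(m))>4Kr,\\
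\text{then }\Gamma^{n'}(m')=0\text{ at all nodes with }|m'-m|\le(n'-n)h\le r .
\end{gathered}
\end{equation}
Indeed, at such a node $D^{n'}(m')\ge D^n(m'-(n'-n)h)\ge D^n(m)-4Kr>0$, and likewise $E^{n'}(m')>0$. By \eqref{eq:d3}, $\Gamma^{n'}(m')\le\Gamma^{n'-1}(m'\pm h)$ for both signs. If $n'>n$, one of these two earlier nodes lies in the same cone. Since $\Gamma^n(m)=0$, the claim follows by induction.

As a consequence,
\begin{equation}\label{eq:bound}
\Gamma^n(m)>0\quad\Longrightarrow\quad\min(D^n(m),E^n(m))\le8Knh .
\end{equation}
To see this we may assume $D^n(m)>0$. Among the nodes with $|m'-m|\le(n-n')h$ and $p^{n'}(m')>0$, choose one with $n'$ maximal. Then
\[
D^n(m)=D^{n'}(m-(n-n')h)\le D^{n'}(m')+4Knh,
\]
and the same bound holds for $E$. By \eqref{eq:cone} with $r=nh$ we have $\min(D^{n'}(m'),E^{n'}(m'))\le4Knh$, which gives \eqref{eq:bound}.

\step{Step 3: passage to the limit.}
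For $nh\le t<(n+1)h$ put
\[
A^{(h)}(m,t)=A^n(m-t+nh),\qquad B^{(h)}(m,t)=B^n(m+t-nh),
\]
and let $X^{(h)}=(B^{(h)}-A^{(h)})/2$, $U^{(h)}=(B^{(h)}+A^{(h)})/2$. By \eqref{eq:d2} the function $X^{(h)}$ has no jumps in time, and
\[
X^{(h)}_t=U^{(h)}_m,\qquad U^{(h)}_t=X^{(h)}_m-\sum_{n\ge1}p^n(m)\,\delta_{nh}(t),\qquad |X^{(h)}_t|+|X^{(h)}_m|\le K .
\]
In particular $|X^{(h)}-X_0|\le Kt+O(h)$. If $m\pm h$ are nodes of level $n$, the slope of $\Psi^n$ between them is $(B^n(m+h)-A^n(m-h))/2$. This differs from $X^{(h)}(m,nh)$ by at most $Kh$.

Since $X_0$ is onto, for bounded $nh$ there is thus a node with $\Gamma^n>0$ in a bounded interval independent of $h$. At this node \eqref{eq:bound} bounds one of $A^n$, $B^n$, and the bound on $X^{(h)}$ controls their difference. Hence $A^{(h)}$ and $B^{(h)}$ are locally bounded, uniformly in $h$. They are $K$-Lipschitz in $m$ and monotone along their characteristics. By Helly's theorem, along a sequence $h\to0$ they converge for every $t$, locally uniformly in $m$, to functions $A$ and $B$. These satisfy \eqref{eq:entropy}, by \eqref{eq:d4} and Lemma \ref{lem:order}.

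The corresponding limit $X$ is Lipschitz, and each $X(\cdot,t)$ is non-decreasing and onto. Also $X_t=U_m$, $|X_t|+X_m\le K$, and $(X,U)=(X_0,U_0)$ at $t=0$. Summing over nodes, we have the vague limits on $\R\times[0,\infty)$
\[
\Gamma^{(h)}:=\sum\tfrac12\Gamma^n(m)\delta_{(m,nh)}\to X_m\,dm\,dt,\qquad P^{(h)}:=\sum2h\,p^n(m)\delta_{(m,nh)}\to P,
\]
where $P\ge0$ is determined by
\begin{equation}\label{eq:weakP}
\int\zeta\,dP=\iint(U\zeta_t+X_m\zeta)\,dm\,dt+\int U_0\,\zeta(\cdot,0)\,dm,\qquad\zeta\in C_c^\infty(\R\times[0,\infty)).
\end{equation}
We claim that for every compactly supported continuous $\zeta\ge0$,
\begin{equation}\label{eq:signorini}
\lim_{r\to0}\int\zeta\,[X_m]_r\,dP=0 .
\end{equation}
For fixed $r$ we have $[\Gamma^{(h)}]_r\to[X_m]_r\le K$ locally uniformly. So the integral is the limit of $\int\zeta[\Gamma^{(h)}]_r\,dP^{(h)}$. By \eqref{eq:cone}, only nodes with $D^n\le4Kr$ or $E^n\le4Kr$ contribute to the latter. On each line $m-t=\text{const}$, the sum of $p$ over the nodes with $D^n\le4Kr$ is at most $4Kr$, and only $O(1/h)$ lattice lines meet the support of $\zeta$. The same applies to $E$. Hence the integral in \eqref{eq:signorini} is $O(r)$.

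\step{Step 4: return to Eulerian variables.}
Define $\rho$, $M$, $\tau$ and $u=v$ from $X$ as in (F1)--(F3), and put $Q(x,t)=U(M(x,t),t)$. For a.e.\ $t$ we have $(\rho,u)\in\MK$ and $Q_x=\rho u$. The first two equations in \eqref{eq:potentials} hold by (F3). It remains to identify $Q_t$.

Let $\theta\in C_c^\infty(\R^2)$, and set
\[
f=\theta(X,t)X_m,\qquad g=\theta(X,t)X_t,\qquad q=\theta_t(X,t)X_m .
\]
If $\Theta_x=\theta$ and $\psi=\Theta(X,t)$, then $f=\psi_m$ and $g=\psi_t-\Theta_t(X,t)$. Hence $f_t-g_m=q$ in distributions. Taking $\zeta=[f]_r$ in \eqref{eq:weakP} and using $U_m=X_t$, we obtain
\[
\iint U[q]_r\,dm\,dt+\int U_0\,[f]_r(\cdot,0)\,dm=\iint\big(X_t[g]_r-X_m[f]_r\big)\,dm\,dt+\int[f]_r\,dP .
\]
Let $r\to0$. The last term tends to zero by \eqref{eq:signorini}. The bounded functions $[f]_r(\cdot,0)=\partial_m[\psi]_r(\cdot,0)$ converge weakly to $\theta(X_0,0)X_0'$. After the change of variable $x=X(m,t)$ the result is
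\[
\iint Q\,\theta_t\,dx\,dt+\int Q_0\,\theta(\cdot,0)\,dx=\iint\theta\,(u^2-\tau^2)\,d\rho(t)\,dt .
\]
This is the last equation in \eqref{eq:potentials}, with its initial condition. After modification on a null set of positive times, $\rho u=Q_x$ is therefore vaguely continuous, and \eqref{eq:MK} extends to all times by continuity. We have obtained a measure solution with the prescribed datum. Its pseudo-inverse is $X$, and its cumulative momentum is $U$ for $t=0$ and for a.e.\ $t$. By Lemma \ref{lem:times} it is an entropy solution.

\step{Step 5: the flat set of an arbitrary entropy solution.}
Consider now any entropy solution in $\MK$, and let $\kappa=\one_{\{X_m>0\}}$. The functions $D,E$ in \eqref{eq:DE} are nonnegative and $2K$-Lipschitz in $m$. Along their characteristics they are non-decreasing and right-continuous. So they are upper semicontinuous.

Let $z=(m,t)$ with $t>0$ and $\min(D(z),E(z))>4Kr$, where $r$ is so small that $t+r<T$. We claim that:
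\begin{itemize}
\item[(a)] $(\partial_t\pm\partial_m)[\kappa]_r\le0$ near $z$;
\item[(b)] either $X_m=0$ a.e.\ in $C_r(z)$, or $P=0$ near $z$.
\end{itemize}
As in Step 2, $D$ and $E$ are positive on the rectangle $\mathcal R=(m-r,m+r)\times(t,t+r)$, which contains $C_r(z)$. By \eqref{eq:entropy},
\begin{equation}\label{eq:mono}
(\partial_t-\partial_m)X_m=A_{mm}\le0,\qquad(\partial_t+\partial_m)X_m=B_{mm}\le0\qquad\text{in }\mathcal R .
\end{equation}
By mollification, $X_m(m_2,t_2)\le X_m(m_1,t_1)$ for any two Lebesgue points in $\mathcal R$ with $|m_2-m_1|\le t_2-t_1$. The function $\kappa$ inherits this monotonicity, and (a) follows.

Suppose that $X_m$ has a Lebesgue value $c>0$ at a point of $C_r(z)$. By the same monotonicity, $X_m\ge c$ a.e.\ in the part of a neighbourhood of $z$ lying above time $t$. Hence $X(\cdot,t)$ is strictly increasing near $m$. By Lemmas \ref{lem:lag}(iii) and \ref{lem:times}, $U$ is continuous at $z$. So $D$ and $E$ are positive, and \eqref{eq:mono} holds, in a full neighbourhood of $z$. There $\partial_tX_m\le0$, and thus $X_m\ge c$ near $z$ also below time $t$. Lemma \ref{lem:lag}(ii) now gives (b).

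\step{Step 6: a differential inequality for two solutions.}
Take two entropy solutions in $\MK$, and let $Z=X-\Xt$ and $V=U-\Ut$. Then
\[
Z_t=V_m,\qquad V_t=Z_m-P+\widetilde P,\qquad|Z_m|\le K .
\]
Suppose that $|Z_0|+|V_0|\le\eta_0$ on an interval $I$, and fix $\eta>\eta_0$. Let $\Omega$ be an open set of points $(m,t)$ with $t>0$ and $m\pm t\in I$. For $\varepsilon>0$ let $S(y)=\sqrt{y^2+\varepsilon^2}$, so that $1-(S')^2=SS''$. In what follows $S,S',S''$ are evaluated at $Z$. We regularize \eqref{eq:functional} by setting
\begin{gather*}
N=(-V-S-\eta)_+,\qquad\Nt=(V-S-\eta)_+,\\
F=\eta+S+\kappa N+\kt\Nt,\qquad G=S'\,(V+\kappa N-\kt\Nt).
\end{gather*}
We claim that
\begin{equation}\label{eq:kato}
F_t-G_m\le K(S+\eta)S''\qquad\text{in }\mathcal D'(\Omega).
\end{equation}

Consider first an open set in which $P=0$. Since $\widetilde P\ge0$, we have $(-V-S)_t\le-Z_m-S'V_m$ there, and the right-hand side is a bounded function. Mollifying and composing with smooth non-decreasing approximations of the positive part, we get $N_t\le-\one_{\{N>0\}}(Z_m+S'V_m)$. Since $N$ is Lipschitz in $m$,
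\[
(S'N)_m=S''Z_mN-\one_{\{N>0\}}\big(S'V_m+(S')^2Z_m\big).
\]
Subtracting, and using $1-(S')^2=SS''$, we find
\begin{equation}\label{eq:N}
N_t-(S'N)_m\le-\one_{\{N>0\}}S''Z_m(S+N)=\one_{\{N>0\}}S''Z_m(V+\eta).
\end{equation}

Next, at a point of $\Omega$ where $N>0$ we have $\widetilde A-A=Z-V>\eta$. Therefore
\[
D>A_0(m-t)-\widetilde A(m,t)+\eta\ge A_0(m-t)-\widetilde A_0(m-t)+\eta\ge\eta-\eta_0 .
\]
In the same way $E>\eta-\eta_0$. Let $r$ be small, with $4Kr<\eta-\eta_0$. We assert that near every $z\in\Omega$
\begin{equation}\label{eq:kN}
([\kappa]_rN)_t-(S'[\kappa]_rN)_m\le[\kappa]_r\one_{\{N>0\}}S''Z_m(V+\eta).
\end{equation}
If $\min(D(z),E(z))<\eta-\eta_0$, then $N=0$ near $z$ by upper semicontinuity. Otherwise Step 5 applies. In the first alternative of (b), $[\kappa]_r=0$ near $z$. In the second we may multiply \eqref{eq:N} by $[\kappa]_r$. The additional term is $N(\partial_t-S'\partial_m)[\kappa]_r$, which is nonpositive by (a) because $|S'|\le1$. This proves \eqref{eq:kN}.

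Letting $r\to0$, we may replace $[\kappa]_r$ by $\kappa$ in \eqref{eq:kN}. Exchanging the two solutions gives
\[
(\kt\Nt)_t+(S'\kt\Nt)_m\le\kt\,\one_{\{\Nt>0\}}S''Z_m(V-\eta).
\]
Adding these two inequalities to the identity $S_t-(S'V)_m=-S''Z_mV$, we obtain
\[
F_t-G_m\le S''Z_m\Big(-V+\kappa\one_{\{N>0\}}(V+\eta)+\kt\one_{\{\Nt>0\}}(V-\eta)\Big).
\]
We bound the right-hand side case by case.
\begin{itemize}
\item If $N=\Nt=0$, then $|V|\le S+\eta$, and it is at most $K(S+\eta)S''$.
\item If $N>0$ and $\kappa=1$, it equals $\eta S''Z_m\le K\eta S''$.
\item If $N>0$ and $\kappa=0$, then $-V>0$ and $Z_m=-\Xt_m\le0$, so it is nonpositive.
\end{itemize}
The cases with $\Nt>0$ are symmetric, and \eqref{eq:kato} follows.

\step{Step 7: localization.}
The flux $G$ is not bounded by $F$, because an impulse crosses a flat interval instantly. We therefore localize in physical space. Let $\mu$ be the point of the segment between $X$ and $\Xt$ which is nearest to $0$, and let $\xi=|\mu|+Kt$. The function $\mu$ is Lipschitz. At almost every point the pair $(\mu,\nabla\mu)$ equals $(X,\nabla X)$, $(\Xt,\nabla\Xt)$ or $(0,0)$. Hence $\mu_m\ge0$ and
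\begin{equation}\label{eq:xi}
\xi_t\ge\mu_m=|\xi_m| .
\end{equation}
For $R'>0$ take $I=\{m:\xi(m,0)<R'\}$ and $\Omega=\{\xi<R',\ t>0\}$. These sets are bounded. By \eqref{eq:xi}, if $(m,t)\in\Omega$ then $m$ and $m\pm t$ belong to $I$, as required in Step 6.

We claim that $G\sign\mu\le F$ a.e.\ on $\{\mu_m>0\}$. Suppose that $\mu=X\ne0$ and $\mu_m=X_m>0$. Then $\kappa=1$. Since $X$ lies between $0$ and $\Xt$, we also have $S'\sign\mu=-|S'|$. As $-V-N\le S+\eta$,
\[
G\sign\mu=|S'|\,(-V-N+\kt\Nt)\le S+\eta+\kt\Nt\le F .
\]
The case $\mu=\Xt$ is symmetric.

Let $\psi=\varphi(\xi)$, where $0\le\varphi\le1$ is smooth, non-increasing and supported in $(-\infty,R')$. By the claim and \eqref{eq:xi},
\[
F\psi_t-G\psi_m=\varphi'(\xi)\big(F\xi_t-G\mu_m\sign\mu\big)\le0 .
\]
By Lemma \ref{lem:times}, $V(\cdot,s)\to V_0$ uniformly on $I$ as $s\downarrow0$. So for small $s$ we have $N=\Nt=0$ and $F\le2\eta+\varepsilon$ on $I$. We test \eqref{eq:kato} with $\psi$, use $F\ge|Z|$, and let $\varphi$ increase to $\one_{(-\infty,R')}$. This gives
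\begin{equation}\label{eq:local}
\int_{\{\xi(\cdot,t)<R'\}}|Z(m,t)|\,dm\le|I|(2\eta+\varepsilon)+K\int_0^t\!\!\int_I(S(Z)+\eta)S''(Z)\,dm\,ds .
\end{equation}
The estimate holds for every $t$, because $\int|Z|\psi\,dm$ is continuous in $t$.

\step{Step 8: conclusion.}
We average over translations with a logarithmic weight, as in the argument of Yamada and Watanabe \cite{YW}. Let $R'=R-2\sqrt\delta$, which we may assume positive, and let $k\in[\delta,\sqrt\delta]$. The pair $(\Xt+k,\Ut)$ corresponds to a translate of the second solution, which is again an entropy solution. We apply Step 7 to $(X,U)$ and this pair.

At the right endpoint of $J$ both $X_0$ and $\Xt_0+k$ are at least $R'$, and at the left endpoint both are at most $-R'$. By monotonicity $I\subset J$, so we may take $\eta_0=2k$ and $\eta=3k$. Since $|\mu|\le|X|$, the set $J_t=\{|X(\cdot,t)|<R'-Kt\}$ is contained in $\{\xi(\cdot,t)<R'\}\subset J$. Keeping the notation $Z=X-\Xt$, we deduce from \eqref{eq:local} that
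\[
\int_{J_t}|Z|\,dm\le|J|(7k+\varepsilon)+K\int_0^t\!\!\int_J\big(S(Z-k)+3k\big)S''(Z-k)\,dm\,ds .
\]
Integrate in $k$ against the probability density $\omega(k)=2/(k|\log\delta|)$ on $[\delta,\sqrt\delta]$. Since $\int_\R S''=2$ and $\int_\R SS''=\pi\varepsilon$,
\[
\int_{J_t}|Z|\,dm\le|J|(7\sqrt\delta+\varepsilon)+Kt|J|\Big(\pi\varepsilon\|\omega\|_\infty+\frac{12}{|\log\delta|}\Big).
\]
Letting $\varepsilon\to0$ proves \eqref{eq:stab}. For two solutions with the same datum, take a common $K$ and the same initial potentials. Then \eqref{eq:stab} holds for all $\delta$ and $R$, so $X=\Xt$. Since $X$ determines $\rho$ and $\rho u$, the two solutions coincide.
\end{proof}

\begin{corollary}[The semigroup]
Entropy solutions define a semigroup on $\MK$. Data which agree on $[-R,R]$ give solutions which agree for $|x|<R-Kt$. If a sequence of data in $\MK$ is such that $X_0$ and $U_0$ converge locally uniformly to those of a datum in $\MK$, then $\rho(t)$ and $(\rho u)(t)$ converge vaguely to the corresponding solution for every $t$.
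\end{corollary}

\begin{proof}
Condition \eqref{eq:entropy} is invariant under time shifts, which gives the first assertion. The second follows by letting $\delta\to0$ in \eqref{eq:stab}. For the third, \eqref{eq:stab} and the Lipschitz bound give locally uniform convergence of $X$, hence vague convergence of $\rho(t)$. Then $\rho u=-M_t$ converges in distributions, and it is equicontinuous in time by the momentum equation.
\end{proof}

\section{Qualitative properties and large time behaviour}\label{sec:qualitative}

In this section $(\rho,u)$ is the entropy solution with datum $(\rho_0,u_0)\in\MK$. We first show that the usual entropy inequalities follow from \eqref{eq:entropy}.

\begin{thm}[Invariant regions and entropy inequalities]
\begin{itemize}
\item[(i)] The functions $a$ and $b$ stay between the essential infimum and supremum of $a_0$ and of $b_0$, respectively.
\item[(ii)] If $A_0''\le\nu$ for a nonnegative Radon measure $\nu$, then $A_{mm}(\cdot+t,t)\le\nu$ for all $t$, and similarly for $B$. In particular, one-sided Lipschitz bounds and locally bounded variation of $a\circ X$ and $b\circ X$ are propagated.
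\item[(iii)] For every convex $H\in C^1(\R)$,
\[
\big(\rho H(a)\big)_t+\big(\rho H(a)\,b\big)_x\le0,\qquad\big(\rho H(b)\big)_t+\big(\rho H(b)\,a\big)_x\le0 .
\]
For $H(y)=y^2/4$ their sum is the local energy inequality.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) follows from the slope bounds in Step 1. For (ii), let $\Phi''=\nu$. Then $A(\cdot+t,t)-\Phi\preceq A_0-\Phi$, the latter function is concave, and Lemma \ref{lem:order} applies.

For (iii), let $f\preceq g$ be $K$-Lipschitz, let $\Lambda=g-f$, and let $\psi\ge0$ be a test function. On each component of $\{\Lambda\psi>0\}$ the function $H'(f')$ is non-increasing, and $\Lambda\psi$ vanishes at the endpoints. Hence $\int H'(f')(\Lambda\psi)'\ge0$. By convexity,
\[
\int\big(H(f')-H(g')\big)\psi\le-\int H'(f')\Lambda'\psi\le C\int\Lambda|\psi'|,
\]
where $C=\max_{[-K,K]}|H'|$. Apply this to $f=A(\cdot,t)$ and $g=A(\cdot-s,t-s)$, with a test function $\psi(m,t)\ge0$ supported in $t>0$. Integrate in $t$, divide by $s$, and let $s\to0$. By \eqref{eq:AB},
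\[
-\iint H(A_m)(\psi_t+\psi_m)\,dm\,dt\le C\int|\psi_m|\,dP .
\]
Now take $\psi=[\theta(X,t)]_r$, where $\theta\ge0$ is a test function. As $r\to0$ the right-hand side tends to zero by \eqref{eq:signorini}, while $\psi_t+\psi_m\to\theta_t+B_m\theta_x$ in $L^1$. This is the first inequality. The second is symmetric.
\end{proof}

The next statement gives the continuation of the classical blow-up criterion of Section \ref{sec:classical}.

\begin{thm}[Formation of Dirac masses]
If $A_0'(m)\le B_0'(m')$ for a.e.\ pair $m<m'$, then $P=0$ and $X$ solves the linear wave equation for all times. Otherwise $P\ne0$, and $\rho(t)$ has an atom for all $t$ in some open interval.
\end{thm}

\begin{proof}
The condition says that the solution of the linear wave equation satisfies $X_m\ge0$ for $t>0$. If it holds, Step 4 with $P=0$ shows that this solution is the entropy solution. If it fails, then $P\ne0$ on $\{t>0\}$. By \eqref{eq:AB}, $P$ is the integral over $\alpha$ of the Stieltjes measures of the functions $t\mapsto D(\alpha+t,t)$. These are non-decreasing, right-continuous and vanish at $t=0$, so $P(\{D=0\})=0$. Likewise $P(\{E=0\})=0$. Hence the support of $P$ contains a point $z$ with $D(z)>0$ and $E(z)>0$. By Step 5(b), $X_m=0$ in a cone $C_r(z)$.
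\end{proof}

Finally we show that a periodic solution always relaxes to a wave on which the pressure $P$ no longer acts.

\begin{thm}[Large time behaviour]
Let $(\rho_0,u_0)$ be periodic, with mass $\ell$ per period. Then there are $\ell$-periodic functions $a_\infty$, $b_\infty$ with $\operatorname{ess\,sup}a_\infty\le\operatorname{ess\,inf}b_\infty$ such that, as $t\to\infty$,
\[
\int_0^\ell\Big(|A_m(m,t)-a_\infty(m-t)|^2+|B_m(m,t)-b_\infty(m+t)|^2\Big)\,dm\to0 .
\]
\end{thm}

\begin{proof}
By uniqueness the solution is periodic in $x$, so $A_m$ and $B_m$ are $\ell$-periodic in $m$. For $s<t$ let $f=A(\cdot+t,t)$, $g=A(\cdot+s,s)$ and $\Lambda=g-f$. The function $\Lambda$ is nonnegative and has a periodic derivative, so it is periodic. We have $\int_0^\ell f'\Lambda'\ge0$. Indeed, if $\Lambda$ has a zero, we integrate by parts on each component of $\{\Lambda>0\}$, where $f'$ is non-increasing. If it has none, then $f'$ is monotone and periodic, hence constant. Therefore, in $L^2(0,\ell)$,
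\[
\|g'-f'\|^2\le\|g'\|^2-\|f'\|^2 .
\]
So the norm of $A_m(\cdot+t,t)$ decreases to a limit, and these functions converge in $L^2(0,\ell)$ to some $a_\infty$. The same argument defines $b_\infty$. Passing to the limit in $A_m\le B_m$ along the times $t+n\ell$, we get $a_\infty(m-t)\le b_\infty(m+t)$ for every $t$ and a.e.\ $m$. This is the asserted inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKNXT} T. Allen, E. Kim, J. Nunes, R. Xing, C. Tsikkou, \emph{The Riemann problem for a $3\times3$ generalized Chaplygin gas system with variable pressure}, arXiv:2608.01580.

\bibitem{BJ} F. Bouchut, F. James, \emph{Duality solutions for pressureless gases, monotone scalar conservation laws, and uniqueness}, Comm. Partial Differential Equations 24 (1999), 2173--2189.

\bibitem{Br04} Y. Brenier, \emph{Order preserving vibrating strings and applications to electrodynamics and magnetohydrodynamics}, Methods Appl. Anal. 11 (2004), 515--532.

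\bibitem{Br05} Y. Brenier, \emph{Solutions with concentration to the Riemann problem for the one-dimensional Chaplygin gas equations}, J. Math. Fluid Mech. 7 (2005), S326--S331.

\bibitem{BG} Y. Brenier, E. Grenier, \emph{Sticky particles and scalar conservation laws}, SIAM J. Numer. Anal. 35 (1998), 2317--2328.

\bibitem{BKM} J. B\v{r}ezina, O. Kreml, V. M\'acha, \emph{Non-uniqueness of delta shocks and contact discontinuities in the multi-dimensional model of Chaplygin gas}, arXiv:1809.05342.

\bibitem{CHT} G. Cao, F. Huang, G. Tang, \emph{One-dimensional pressureless flow with a nonlinear velocity law: Bregman variational construction and well-posedness}, arXiv:2610.16341.

\bibitem{CDT} J. A. Carrillo, M. Di Francesco, G. Toscani, \emph{Condensation phenomena in nonlinear drift equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 15 (2016), 145--171.

\bibitem{Cha} S. Chaplygin, \emph{On gas jets}, Sci. Mem. Moscow Univ. Math. Phys. 21 (1904), 1--121.

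\bibitem{CQW} T. Chen, A. Qu, Z. Wang, \emph{Existence and uniqueness of the global $L^1$ solution of the Euler equations for Chaplygin gas}, Acta Math. Sci. Ser. B 41 (2021), 941--958.

\bibitem{DMN} R. De la cruz, R. Mondal, W. Neves, \emph{Existence and uniqueness of entropy solutions for nonautonomous pressureless gas dynamics}, arXiv:2611.21180.

\bibitem{ERS} W. E, Yu. G. Rykov, Ya. G. Sinai, \emph{Generalized variational principles, global weak solutions and behavior with random initial data for systems of conservation laws arising in adhesion particle dynamics}, Comm. Math. Phys. 177 (1996), 349--380.

\bibitem{HW} F. Huang, Z. Wang, \emph{Well posedness for pressureless flow}, Comm. Math. Phys. 222 (2001), 117--146.

\bibitem{JNPP} R. Jackiw, V. P. Nair, S.-Y. Pi, A. P. Polychronakos, \emph{Perfect fluid theory and its extensions}, arXiv:hep-ph/0407101.

\bibitem{KMP} A. Kamenshchik, U. Moschella, V. Pasquier, \emph{An alternative to quintessence}, Phys. Lett. B 511 (2001), 265--268.

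\bibitem{KW} D.-X. Kong, C. Wei, \emph{Formation and propagation of singularities in one-dimensional Chaplygin gas}, arXiv:1311.3737.

\bibitem{KWZ} D.-X. Kong, C. Wei, Q. Zhang, \emph{Formation of singularities in one-dimensional Chaplygin gas}, arXiv:1311.3474.

\bibitem{NS} L. Natile, G. Savar\'e, \emph{A Wasserstein approach to the one-dimensional sticky particle system}, SIAM J. Math. Anal. 41 (2009), 1340--1365.

\bibitem{Ned} M. Nedeljkov, \emph{Higher order shadow waves and delta shock blow up in the Chaplygin gas}, J. Differential Equations 256 (2014), 3859--3887.

\bibitem{NR} M. Nedeljkov, S. Ru\v{z}i\v{c}i\'c, \emph{Energy dissipation admissibility condition for conservation law systems admitting singular solutions}, arXiv:2011.04383.

\bibitem{Wag} D. H. Wagner, \emph{Equivalence of the Euler and Lagrangian equations of gas dynamics for weak solutions}, J. Differential Equations 68 (1987), 118--136.

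\bibitem{WZ} Z. Wang, Q. Zhang, \emph{The Riemann problem with delta initial data for the one-dimensional Chaplygin gas equations}, Acta Math. Sci. Ser. B 32 (2012), 825--841.

\bibitem{YW} T. Yamada, S. Watanabe, \emph{On the uniqueness of solutions of stochastic differential equations}, J. Math. Kyoto Univ. 11 (1971), 155--167.

\end{thebibliography}

\end{document}
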